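\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\coh}{\operatorname{coh}}
\newcommand{\norm}[1]{\|{#1}\|}
\newcommand{\ip}[2]{\langle{#1},{#2}\rangle}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

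\title{Real equiangular tight frames with the restricted isometry property\\ of almost linear order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An equiangular tight frame (ETF) has minimal coherence, and so has the restricted isometry property (RIP) of order about the square root of its dimension. Real ETFs are rigid objects, equivalent to certain strongly regular graphs. They have been proposed as candidates for passing this square-root bottleneck, but several of the known families provably do not. In this paper, we show that real ETFs can have the RIP of almost linear order. For every $J\geq2$, we construct a real ETF of $N=4^J$ vectors in dimension $2^{J-1}(2^J-1)$ whose restricted isometry constants satisfy $\delta_K\leq(K/N)^{1/4}N^{o(1)}$ for all $K$. The doubly transitive symplectic ETF with these parameters contains linearly dependent sets of only $\sqrt N$ vectors. The construction is random, but every outcome of it is exactly equiangular and tight. It rests on a tensor product of Hadamard matrices that is twisted on both sides by randomly chosen mutually unbiased bases. The same method yields real equiangular sequences of $N$ vectors in $\bbR^D$ for which $N/D$ tends to infinity, the coherence is asymptotic to the Welch bound, and the RIP holds with order $D^{1-o(1)}$.
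\end{abstract}

\section{Introduction}

Let $\Phi=(\varphi_n)_{n\in\calN}$ consist of $N$ unit vectors in $\bbR^D$, where $D<N$, regarded as the columns of a matrix. Its \textit{restricted isometry constant} $\delta_K(\Phi)$ is the largest value of $\norm{\Phi_\calK^\T\Phi_\calK^{}-I}$ over all $K$-vector subsequences $\Phi_\calK$. One says that $\Phi$ has the \textit{restricted isometry property} (RIP) of order $K$ when this number is small. If $\delta_{2K}(\Phi)<\sqrt2-1$, then $\ell^1$ minimization stably recovers any $x$ with $K$ nonzero entries from $\Phi x$~\cite{Candes08}. Gaussian matrices permit $K$ to be of order $D/\ln(eN/D)$~\cite{BaraniukDDW08}. For structured $\Phi$, the usual tool is the \textit{coherence} $\coh(\Phi):=\max_{n\neq n'}|\ip{\varphi_n}{\varphi_{n'}}|$. The Welch bound~\cite{Welch74} and Gershgorin's theorem give
\begin{equation}
\label{eq.Welch}
\coh(\Phi)\geq\biggl[\frac{N-D}{D(N-1)}\biggr]^{\frac12},
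\qquad
\delta_K(\Phi)\leq(K-1)\coh(\Phi).
\end{equation}
Equality holds in the first of these precisely when $\Phi$ is an \textit{equiangular tight frame} (ETF)~\cite{StrohmerH03}. Even then, when $N/D$ is bounded away from $1$, the second is only informative for $K=O(\sqrt D)$. This is the \textit{square-root bottleneck}.

Bandeira, Fickus, Mixon and Wong~\cite{BandeiraFMW13} proposed ETFs as candidates for the RIP of much larger order. They translated this property for real ETFs into statements about strongly regular graphs, and conjectured that Paley ETFs have it. Paley ETFs are known to pass the bottleneck only conditionally~\cite{BandeiraMM17,Satake24}; see Conjecture~29 of~\cite{BandeiraDLNR26}. Other families fail outright. Steiner ETFs contain \textit{regular simplices}, which are linearly dependent, of $O(\sqrt D)$ vectors~\cite{FickusMT12,FickusJKM18}. Fickus and Lake~\cite{FickusL23} showed that the regular simplices in several infinite families of doubly transitive ETFs are so plentiful that they form block designs. They closed by asking to what degree one of their remaining families has the RIP. The explicit matrices that are known to pass the bottleneck are not ETFs. Those of Bourgain, Dilworth, Ford, Konyagin and Kutzarova~\cite{BourgainDFKK11} have the RIP of order $D^{1/2+\varepsilon}$ for a small $\varepsilon>0$. Those of K\"ummerle and Mixon~\cite{KummerleM26} reach $D^{2/3-o(1)}$, with coherence of order $D^{-1/3}$. The latter authors remark on an apparent tradeoff between minimizing coherence and maximizing the order of the RIP. We know of no published family of ETFs, random or deterministic, that has been proven unconditionally to have the RIP of order $D^{1/2+\varepsilon}$.

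In this paper, we show that minimal coherence is compatible with the RIP of order $D^{1-o(1)}$, and that this is so over the real field. There, the Gram matrix of an ETF is determined by a pattern of signs, and so an approximate solution cannot be perturbed into an exact one. We instead find a family of exact solutions that has enough independent choices for a probabilistic argument.

The next section fixes notation and reviews Hadamard matrices and mutually unbiased bases. In Section~3, we study a twisted tensor product of orthogonal matrices. We show that when the twists are random, the small submatrices of the product are nearly as well behaved, relative to its size, as those of its first factor (Theorem~\ref{thm.step}). In Section~4, we iterate this product (Theorem~\ref{thm.bases}). For every $N=4^J\geq16$, this yields a real ETF of $N$ vectors in dimension $D=\frac12(N-\sqrt N)$ with
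\begin{equation}
\label{eq.main}
\delta_K\leq\exp\bigl(C\sqrt{\ln N\,\ln\ln N}\bigr)\Bigl(\frac KN\Bigr)^{\frac14}
\end{equation}
for all $K$, where $C$ is an absolute constant (Theorem~\ref{thm.ETF}). Since $K\leq D$ is necessary for $\delta_K<1$, the resulting order $D^{1-o(1)}$ has the best possible exponent. In Section~5, we treat arbitrarily large \textit{redundancy} $N/D$. We obtain real equiangular sequences that have the RIP of order $D^{1-o(1)}$ and asymptotically meet the Welch bound (Theorem~\ref{thm.redundant}). We caution that these last sequences are not exactly tight. Moreover, all of our constructions use randomness, and they do not settle the Paley conjecture.

\section{Preliminaries}

All vectors and matrices are real. We write $[N]:=\{1,\dotsc,N\}$, and $(\delta_n)_{n\in\calN}$ for the standard basis of $\bbR^\calN$. An unadorned norm is the Euclidean norm of a vector or the operator norm of a matrix. The submatrix of $W$ with rows $\calS$ and columns $\calT$ is $W_{\calS,\calT}$. For a block matrix, the Cauchy--Schwarz inequality gives
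\begin{equation}
\label{eq.block}
\norm{[W_{i,j}]_{i,j}}^2\leq\sum_{i,j}\norm{W_{i,j}}^2.
\end{equation}
The letter $C$ denotes an absolute constant whose value may change from one statement to the next.

\subsection{Equiangular tight frames and Hadamard matrices}

Unit vectors are \textit{equiangular} if the inner products of distinct vectors all have the same modulus. They form an ETF for their span if their Gram matrix is moreover a multiple of an orthogonal projection. Two ETFs are \textit{dual} if the corresponding projections sum to $I$. An orthogonal matrix of size $N$ is \textit{flat} if each of its entries is $\pm N^{-1/2}$, that is, if it is a normalized Hadamard matrix. We measure its small submatrices as follows.

\begin{definition}
For an orthogonal matrix $W$ of size $N$, let $\alpha(W)$ be the least number such that
\begin{equation*}
\norm{W_{\calS,\calT}}^2\leq\alpha(W)\sqrt{K/N}
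\end{equation*}
for every positive integer $K$ and all sets $\calS$ and $\calT$ of at most $K$ indices.
\end{definition}

Clearly $\alpha(W^\T)=\alpha(W)$. The Walsh--Hadamard matrix of size $N=4^J$ has a rank-one submatrix of size $\sqrt N$, and so has $\alpha\geq N^{1/4}$. Our goal is to achieve $\alpha=N^{o(1)}$ in the following classical construction.

\begin{lemma}
\label{lem.ETF}
Let $W$ be a symmetric flat matrix of size $N=M^2\geq4$ whose diagonal entries are $1/M$. Then $\frac{M}{M\pm1}(I\pm W)$ are the Gram matrices of dual ETFs for spaces of dimension $\frac12M(M\pm1)$. Both satisfy $\delta_K\leq4\alpha(W)^{1/2}(K/N)^{1/4}$ for all $K\in[N]$.
\end{lemma}

\begin{proof}
Since $W^2=I$ and $W$ has trace $M$, the matrices $\frac12(I\pm W)$ are complementary projections of rank $\frac12(N\pm M)$. The matrix $\frac{M}{M\pm1}(I\pm W)-I=\pm\frac{MW-I}{M\pm1}$ has zero diagonal, and its other entries have constant modulus. Let $\nu:=\alpha(W)^{1/2}(K/N)^{1/4}$. Considering a single entry of $W$ gives $\nu\geq1/M$. Thus $\delta_K\leq\frac{M\nu+1}{M-1}\leq4\nu$.
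\end{proof}

\subsection{Mutually unbiased bases}

We identify an orthonormal basis with the orthogonal matrix that has it as its columns. Bases $X$ and $Y$ are \textit{mutually unbiased} if $X^\T Y$ is flat. Whenever $M\geq4$ is a power of $4$, Kerdock sets yield $\frac M2+1$ pairwise mutually unbiased bases for $\bbR^M$~\cite{CameronS73,CalderbankCKS97}. A given vector can be concentrated in only a few of them. We need the following form of this fact.

\begin{definition}
For $\kappa\geq1$, a random orthogonal matrix $V$ of size $B$ is \textit{$\kappa$-spreading} if $\bbE\norm{V^\T z}_4^4\leq\frac\kappa B\norm{z}^4$ for every vector $z$.
\end{definition}

Part (a) of the next result is known; see~\cite{WuYM09}, for example. Both parts are proven in the appendix.

\begin{lemma}
\label{lem.spreading}
\
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item A uniformly random member of a set of $L$ mutually unbiased bases for $\bbR^M$ is $(1+\frac ML)$-spreading.
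\item If $X$ and $Y$ are independent and $\kappa$-spreading, then $X\otimes Y$ is $\kappa^2$-spreading.
\end{enumerate}
\end{lemma}

\section{The submatrices of randomly twisted tensor products}

Throughout this section, $\calA$ and $\calB$ are sets of cardinality $A\geq1$ and $B\geq4$, and $\lambda\geq\ln(4AB)$ is a real number. The \textit{fibers} of $\calA\times\calB$ are the sets $\{a\}\times\calB$. The restriction of $z\in\bbR^{\calA\times\calB}$ to the $a$th fiber is denoted $z(a)\in\bbR^\calB$. Let $W\in\bbR^{\calA\times\calA}$ be flat, and let $\Lambda$, $V_a$ and $V_a'$ be orthogonal members of $\bbR^{\calB\times\calB}$ for each $a\in\calA$. We consider the orthogonal matrix
\begin{equation}
\label{eq.twist}
\widetilde W:=\Bigl(\bigoplus_{a\in\calA}V_a\Bigr)^{\!\T}(W\otimes\Lambda)\Bigl(\bigoplus_{a\in\calA}V_a'\Bigr),
\end{equation}
whose $(a,a')$ block is $W(a,a')\,V_a^\T\Lambda V_{a'}'$. This is a two-sided version of Di\c{t}\u{a}'s generalized tensor product~\cite{Dita04}. Related products of ETFs appear in~\cite{FickusM21}.

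To bound a submatrix of $\widetilde W$, we sort its indices by how many of them share a fiber. A set that is dense in its fibers meets few fibers, and so is controlled by $\alpha(W)$. A set that is sparse in its fibers captures little of the image of a sparse vector, because the random $V_a$ spread that image across each fiber. Mutually unbiased bases are used to spread vectors within blocks in a similar spirit in~\cite{Indyk07,GuruswamiLR10}. Here the spreading must hold for all sparse vectors at once, and this is the content of the next lemma. Its proof uses Maurey's empirical method at each dyadic scale, as in the analysis of random Fourier submatrices~\cite{RudelsonV08,HavivR17}.

\begin{lemma}
\label{lem.sampling}
Let $(V_a)_{a\in\calA}$ be independent and $\kappa$-spreading. With probability at least $1-e^{-\lambda}$, the following holds for every $k\in[A]$, every $\calS\subseteq\calA$ with $\#(\calS)\leq k$, and every unit vector $z\in\bbR^{\calA\times\calB}$ that is supported on at most $k$ fibers. The vector $v:=(W\otimes I)z$ satisfies
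\begin{equation*}
\sum_{a\in\calS}\norm{V_a^\T v(a)}_4^2
\leq109\lambda^2\Bigl[\sqrt{\kappa/B}\,\alpha(W)+B^{\frac32}\Bigr]\sqrt{k/A}.
\end{equation*}
\end{lemma}

\begin{proof}
Write $\alpha:=\alpha(W)$. For any such $k$ and $z$, and any $\calI\subseteq\calA$, the definition of $\alpha$ gives
\begin{equation}
\label{eq.mass}
\sum_{a\in\calI}\norm{v(a)}^2\leq\alpha\sqrt{\max\{k,\#(\calI)\}/A}.
\end{equation}
Also $\norm v=1$. Since $W$ is flat, $\norm{v(a)}\leq A^{-1/2}\sum_{a'}\norm{z(a')}\leq\sqrt{k/A}$ for every $a$. Call $\tau$ a \textit{scale} for $k$ if $\tau=4^i/A<k/A$ for some integer $i\geq0$. There are at most $\lambda$ scales, and every $a$ with $\norm{v(a)}^2>1/A$ belongs to one of the sets
\begin{equation*}
\calI_\tau:=\{a\in\calA:\sqrt\tau<\norm{v(a)}\leq2\sqrt\tau\}.
\end{equation*}

We first approximate $v$ by a member of a small set that does not depend on $z$ or $(V_a)_{a\in\calA}$. Given $k$ and a scale $\tau$, let
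\begin{equation}
\label{eq.P}
P:=\biggl\lceil\frac{8\lambda B^3k}{A\tau}\biggr\rceil\leq\frac{9\lambda B^3k}{A\tau}.
\end{equation}
Consider the $2AB+1$ vectors $0$ and $\pm\sqrt{kB}\,(W\otimes I)\delta_u$, where $u\in\calA\times\calB$. Let $\calX_{k,\tau}$ be the set of all averages of $P$ of these, with repetition allowed. Then $\#(\calX_{k,\tau})\leq e^{\lambda P}$. Since $\norm z_1\leq\sqrt{kB}$, the vector $v$ is the mean of some probability distribution on these $2AB+1$ vectors. Their entries have modulus at most $\sqrt{kB/A}$. By Hoeffding's inequality, a given entry of the average of $P$ independent samples differs from that of $v$ by more than $\sqrt\tau/(2B)$ with probability at most
\begin{equation*}
2\exp\Bigl(-\frac{PA\tau}{8B^3k}\Bigr)\leq2e^{-\lambda}\leq\frac1{2AB}.
\end{equation*}
There thus exists $w\in\calX_{k,\tau}$ such that
\begin{equation}
\label{eq.approx}
\norm{v(a)-w(a)}\leq\tfrac12\sqrt{\tau/B}\leq\tfrac14\sqrt\tau,\quad\forall\,a\in\calA.
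\end{equation}

We next define the favorable event. For any $w\in\calX_{k,\tau}$, let $\calJ_w:=\{a:\frac34\sqrt\tau\leq\norm{w(a)}\leq3\sqrt\tau\}$. For $a\in\calJ_w$, the random variables $Z_a:=\norm{V_a^\T w(a)}_4^4/(81\tau^2)$ are independent, lie in $[0,1]$, and have mean at most $\kappa/B$. Thus $\bbE e^{Z_a}\leq1+(e-1)\kappa/B\leq e^{2\kappa/B}$. By Markov's inequality,
\begin{equation}
\label{eq.event}
\sum_{a\in\calJ_w}\norm{V_a^\T w(a)}_4^4\leq81\tau^2\Bigl[\frac{2\kappa}B\#(\calJ_w)+4\lambda P\Bigr]
\end{equation}
fails with probability at most $e^{-4\lambda P}$. For a given $(k,\tau)$, it therefore fails for some $w$ with probability at most $e^{-3\lambda}$. There are at most $A\lambda\leq e^{2\lambda}$ pairs $(k,\tau)$. So with probability at least $1-e^{-\lambda}$, \eqref{eq.event} holds for all $k$, $\tau$ and $w$. Assume that this occurs.

Now fix $k$, $\calS$ and $z$, and a scale $\tau$ for which $h:=\#(\calS\cap\calI_\tau)$ is positive. Choose $w$ that satisfies~\eqref{eq.approx}, and let $j:=\#(\calJ_w)$. By~\eqref{eq.approx}, we have $\calI_\tau\subseteq\calJ_w$, and $\norm{v(a)}^2\geq\tau/4$ for all $a\in\calJ_w$. The former gives $h\leq\min\{k,j\}$. The latter and~\eqref{eq.mass} give $\tau j\leq4\alpha\sqrt{\max\{k,j\}/A}$. Thus
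\begin{equation}
\label{eq.counts}
\tau h\leq\tau\sqrt{hj}
\leq4\alpha\biggl[\frac{\max\{k,j\}\min\{k,j\}}{Aj}\biggr]^{\frac12}
=4\alpha\sqrt{k/A}.
\end{equation}
Moreover $\tau h\leq\norm v^2=1$. Using~\eqref{eq.approx}, the Cauchy--Schwarz inequality and~\eqref{eq.event}, and then~\eqref{eq.P} and~\eqref{eq.counts},
\begin{align*}
\sum_{a\in\calS\cap\calI_\tau}\norm{V_a^\T v(a)}_4^2
&\leq\frac{\tau h}{2B}+2\sum_{a\in\calS\cap\calI_\tau}\norm{V_a^\T w(a)}_4^2\\
&\leq\frac{\tau h}{2B}+18\sqrt{2\kappa/B}\,\tau\sqrt{hj}+36\sqrt{\tau h}\sqrt{\lambda\tau P}\\
&\leq\Bigl[103\sqrt{\kappa/B}\,\alpha+108\lambda B^{\frac32}\Bigr]\sqrt{k/A}.
\end{align*}
In the last step we also used $2/B\leq\sqrt{\kappa/B}$. The members of $\calS$ that lie in no $\calI_\tau$ contribute at most $k/A\leq\sqrt{k/A}$ in total. Summing over the scales gives the result.
\end{proof}

\begin{theorem}
\label{thm.step}
Suppose that each of $(V_a)_{a\in\calA}$ and $(V_a')_{a\in\calA}$ is a sequence of independent $\kappa$-spreading matrices. The two sequences may depend on each other, and may be equal. Then with probability at least $1-2e^{-\lambda}$, the matrix~\eqref{eq.twist} satisfies
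\begin{equation*}
\alpha(\widetilde W)\leq620\lambda^4\bigl[\sqrt\kappa\,\alpha(W)+B^2\bigr].
\end{equation*}
\end{theorem}

\begin{proof}
With the stated probability, the conclusion of Lemma~\ref{lem.sampling} holds both for $W$ and $(V_a)_{a\in\calA}$, and for $W^\T$ and $(V_a')_{a\in\calA}$. Let $\calS,\calT\subseteq\calA\times\calB$ have at most $K$ elements each. For each integer $0\leq i\leq\log_2B$, let $\calS_i$ be the part of $\calS$ that lies in fibers containing at least $2^i$, but fewer than $2^{i+1}$, members of $\calS$. Define $\calT_j$ likewise. Each of these partitions has at most $2\lambda$ parts.

Suppose that $i\leq j$ and that $\calS_i$ and $\calT_j$ are nonempty. Each of them meets at most $k:=\min\{A,\lfloor K/2^i\rfloor\}$ fibers. Let $y$ be any unit vector supported on $\calT_j$. Then $z(a):=\Lambda V_a'y(a)$ defines a unit vector $z$ that is supported on at most $k$ fibers, and $(\widetilde Wy)(a)=V_a^\T v(a)$ where $v=(W\otimes I)z$. Although $z$ is random, Lemma~\ref{lem.sampling} applies to it, since its conclusion is uniform in $z$. The sum of the squares of any $2^{i+1}$ or fewer entries of a vector $x$ is at most $2^{(i+1)/2}\norm x_4^2$. Summing this over the fibers that meet $\calS_i$, and then maximizing over $y$, gives
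\begin{align*}
\norm{\widetilde W_{\calS_i,\calT_j}}^2
&\leq109\lambda^2\Bigl[\sqrt{\kappa/B}\,\alpha(W)+B^{\frac32}\Bigr]\sqrt{2^{i+1}k/A}\\
&\leq109\sqrt2\,\lambda^2\bigl[\sqrt\kappa\,\alpha(W)+B^2\bigr]\sqrt{K/(AB)}.
\end{align*}
When $i>j$, the same bound follows by applying this argument to $\widetilde W^\T$. That matrix is of the form~\eqref{eq.twist} with $W^\T$ and $\Lambda^\T$, and with the two sequences interchanged. There are at most $4\lambda^2$ pairs $(i,j)$, and $436\sqrt2<620$, so~\eqref{eq.block} completes the proof.
\end{proof}

Here $B^2$ is added to the bound on $\alpha$, and does not multiply it. As such, this cost is not compounded when the product is iterated.

\section{The restricted isometry constants of real equiangular tight frames}

To iterate Theorem~\ref{thm.step}, we need $\widetilde W$ to be flat again. To apply Lemma~\ref{lem.ETF}, we also need it to be symmetric with constant diagonal. We arrange both by letting $\Lambda$ interchange two tensor factors, a device that goes back to Goethals and Seidel~\cite{GoethalsS70}. This section only needs the $R=1$ case of the following construction. The general case is used in Section~5.

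\subsection{Random bases of product vectors}

\begin{definition}
\label{def.bases}
Let $R$ be a positive integer, and let $M_1,\dotsc,M_T$ be powers of $4$, each at least $4R$. For each $t\in[T]$, partition a subset of the Kerdock bases for $\bbR^{M_t}$ into $2R$ families $\calF_{t,1},\calG_{t,1},\dotsc,\calF_{t,R},\calG_{t,R}$, each consisting of $\lfloor M_t/(4R)\rfloor$ bases. Let $\calB_t:=[M_t]\times[M_t]$ and $\calN_t:=\calB_1\times\dotsb\times\calB_t$, where $\calN_0$ is a singleton.

For each $r\in[R]$, $t\in[T]$ and $a\in\calN_{t-1}$, choose $X_{r,a}\in\calF_{t,r}$ and $Y_{r,a}\in\calG_{t,r}$ uniformly at random, with all choices independent. Define orthogonal matrices $U_{r,t}\in\bbR^{\calN_t\times\calN_t}$ by
\begin{equation*}
U_{r,0}:=1,\qquad
U_{r,t}:=(U_{r,t-1}\otimes I)\bigoplus_{a\in\calN_{t-1}}(X_{r,a}\otimes Y_{r,a}).
\end{equation*}
Let $\Sigma_t$ be the linear map on $\bbR^{M_t}\otimes\bbR^{M_t}$ that sends $x\otimes y$ to $y\otimes x$. Finally, let
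\begin{equation*}
U_r:=U_{r,T},\qquad\Sigma:=\Sigma_1\otimes\dotsb\otimes\Sigma_T,\qquad M:=M_1\dotsm M_T,\qquad N:=M^2.
\end{equation*}
\end{definition}

That is, the columns of $U_r$ are indexed by the leaves of a tree. Each column is a tensor product of $T$ vectors, and the basis that supplies its $t$th factor is chosen afresh at each vertex of depth $t-1$. Call a triple $(r,r',\varepsilon)\in[R]\times[R]\times\{0,1\}$ \textit{admissible} if $r\neq r'$ or $\varepsilon=1$. For any such triple, the matrices $W_t:=U_{r,t}^\T(\Sigma_1\otimes\dotsb\otimes\Sigma_t)^\varepsilon U_{r',t}^{}$ satisfy $W_0=1$, $W_T=U_r^\T\Sigma^\varepsilon U_{r'}^{}$ and
\begin{equation}
\label{eq.recursion}
W_t=\Bigl(\bigoplus_{a\in\calN_{t-1}}X_{r,a}\otimes Y_{r,a}\Bigr)^{\!\T}(W_{t-1}\otimes\Sigma_t^\varepsilon)\Bigl(\bigoplus_{a\in\calN_{t-1}}X_{r',a}\otimes Y_{r',a}\Bigr).
\end{equation}

\begin{lemma}
\label{lem.flat}
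For every outcome of the random choices and every admissible triple, each $W_t$ is flat. Moreover, each $U_r^\T\Sigma U_r^{}$ is symmetric, and its diagonal entries are $1/M$.
\end{lemma}

\begin{proof}
By~\eqref{eq.recursion}, each entry of $W_t$ is the product of an entry $W_{t-1}(a,a')$ and a number of the form
\begin{equation*}
\ip{x\otimes y}{\Sigma_t^\varepsilon(x'\otimes y')}
=\begin{cases}\ip x{x'}\ip y{y'},&\varepsilon=0,\\ \ip x{y'}\ip y{x'},&\varepsilon=1.\end{cases}
\end{equation*}
Here $x$, $y$, $x'$ and $y'$ are columns of $X_{r,a}$, $Y_{r,a}$, $X_{r',a'}$ and $Y_{r',a'}$, respectively. By admissibility, each inner product on the right pairs vectors from two different families, and so has modulus $M_t^{-1/2}$. Flatness follows by induction. For a diagonal entry with $r=r'$ and $\varepsilon=1$, we have $x'=x$ and $y'=y$, and the displayed number is $\ip xy^2=1/M_t$. Lastly, $\Sigma$ is symmetric.
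\end{proof}

\begin{example}
Some variation in the choices is essential. Let $R=1$, and suppose that $X_{1,a}$ and $Y_{1,a}$ depend only on the depth of $a$. After regrouping tensor factors, $U_1=X\otimes Y$ where $X$ and $Y$ are mutually unbiased bases for $\bbR^M$, and $\Sigma$ interchanges the two factors. If $x$ is a column of $X$, then $\Sigma$ fixes $x\otimes x$. Thus $U_1^\T(x\otimes x)$ lies in the kernel of $I-U_1^\T\Sigma U_1^{}$. It has only $M=\sqrt N$ nonzero entries, and so the corresponding ETF has $\delta_M\geq1$.
\end{example}

\subsection{Estimating the restricted isometry constants}

For $N\geq16$ and $R\geq1$, let
\begin{equation*}
\omega(N,R):=\sqrt{\ln N\,\ln(R\ln N)}.
\end{equation*}
Here $\ln(R\ln N)\geq1$. Note that $e^{C\omega(N,R)}=N^{o(1)}$ whenever $N\to\infty$ and $R=N^{o(1)}$.

\begin{theorem}
\label{thm.bases}
Let $N=M^2$ where $M$ is a power of $4$, and let $1\leq R\leq M/4$. Then $M_1,\dotsc,M_T$ in Definition~\ref{def.bases} can be chosen so that, with probability at least $1-\frac1N$,
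\begin{equation*}
\alpha(U_r^\T\Sigma^\varepsilon U_{r'}^{})\leq e^{C\omega(N,R)}
\end{equation*}
for every admissible triple $(r,r',\varepsilon)$.
\end{theorem}

\begin{proof}
Write $M=4^S$ and $\omega:=\omega(N,R)$. Since $R\leq N$, we have $\ln R\leq\omega$ and $\ln(R\ln N)\leq\sqrt2\,\omega$. Let $s$ be the least integer with $4^s\geq4e^\omega$, and let $T:=\max\{1,\lfloor S/s\rfloor\}$. Let $M_t:=4^s$ for $t<T$, and let $M_T:=4^{S-s(T-1)}$. Then $M_1\dotsm M_T=M$, and
\begin{equation*}
4R\leq M_t\leq(16e^\omega)^2,\quad\forall\,t\in[T],
\qquad
T\leq1+\frac{\ln N}{2\omega}.
\end{equation*}
Each family at level $t$ contains at least $M_t/(8R)$ bases. By Lemma~\ref{lem.spreading}, every $X_{r,a}\otimes Y_{r,a}$ is thus $(9R)^2$-spreading.

Fix an admissible triple and some $t\in[T]$, and condition on the choices at all earlier levels. This fixes $W_{t-1}$, which is flat by Lemma~\ref{lem.flat}, and leaves the distribution of the choices at level $t$ unchanged. We apply Theorem~\ref{thm.step} to~\eqref{eq.recursion} with $B=M_t^2$ and $\lambda:=\ln(4N^3)$. With probability at least $1-\frac1{2N^3}$, it gives
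\begin{equation*}
\alpha(W_t)\leq\theta\,[\alpha(W_{t-1})+\beta],
\qquad\theta:=5580R\lambda^4,\qquad\beta:=(16e^\omega)^8.
\end{equation*}
There are at most $2R^2\leq N$ admissible triples, and $T\leq N$. So all of these inequalities hold with probability at least $1-\frac1N$. Since $\alpha(W_0)=1\leq\beta$, induction then gives $\alpha(W_T)\leq(2\theta)^T\beta$. Finally, $\ln\beta=O(\omega)$ and $\ln(2\theta)=O(\ln(R\ln N))$, while
\begin{equation*}
T\ln(R\ln N)\leq\ln(R\ln N)+\tfrac12\omega\leq2\omega.\qedhere
\end{equation*}
\end{proof}

This yields our main result.

\begin{theorem}
\label{thm.ETF}
There is an absolute constant $C$ with the following property. For every integer $J\geq2$, there exist dual real ETFs $\Phi$ and $\Psi$ that consist of $N=4^J$ vectors, span spaces of dimension $2^{J-1}(2^J+1)$ and $2^{J-1}(2^J-1)$, respectively, and satisfy
\begin{equation*}
\max\{\delta_K(\Phi),\delta_K(\Psi)\}\leq\exp\bigl(C\sqrt{\ln N\,\ln\ln N}\bigr)\Bigl(\frac KN\Bigr)^{\frac14},\quad\forall\,K\in[N].
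\end{equation*}
In particular, for any $\delta>0$, both have $\delta_K\leq\delta$ whenever $K\leq\delta^4N\exp(-4C\sqrt{\ln N\,\ln\ln N})$.
\end{theorem}

\begin{proof}
When $J$ is even, apply Theorem~\ref{thm.bases} with $R=1$, and let $W:=U_1^\T\Sigma U_1^{}$. By Lemma~\ref{lem.flat}, $W$ satisfies the hypotheses of Lemma~\ref{lem.ETF}, which gives the result.

When $J$ is odd, let $W'$ be the matrix that we just obtained for $J-1$, and let
\begin{equation*}
W:=W'\otimes F,\qquad
F:=\frac12\left[\begin{array}{rrrr}1&1&1&1\\1&1&-1&-1\\1&-1&1&-1\\1&-1&-1&1\end{array}\right].
\end{equation*}
Then $W$ is symmetric and flat, with diagonal entries $2^{-J}$. Any $W_{\calS,\calT}$ is a submatrix of $W'_{\calS',\calT'}\otimes F$, where $\calS'$ and $\calT'$ are the projections of $\calS$ and $\calT$ onto the first coordinate. Thus $\alpha(W)\leq2\alpha(W')$, and Lemma~\ref{lem.ETF} again gives the result.
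\end{proof}

The proof gives a polynomial-time randomized construction. It always outputs an ETF, and that ETF satisfies~\eqref{eq.main} with probability at least $1-\frac4N$. By~\eqref{eq.main}, any linearly dependent subsequence of it has $N^{1-o(1)}$ vectors. For large $J$ it therefore contains no regular simplex, since such a simplex would have $1+1/\coh\leq2^J+2$ vectors~\cite{FickusJKM18}.

\begin{example}
The ETFs of Theorem~\ref{thm.ETF} have the same parameters as the binary symplectic ETF and its dual, which are doubly transitive. In Section~4 of~\cite{FickusL23}, the regular simplices in this dual are shown to be the affine Lagrangian subspaces of $\bbF_2^{2J}$. That dual thus has $\delta_K\geq1$ at $K=\sqrt N$. So these parameters admit both the worst behavior that~\eqref{eq.Welch} allows and nearly the best possible behavior.

The closing question of~\cite{FickusL23} concerns a doubly transitive ETF $\widehat\Psi_{\mathcal D}$ of $2^{J-1}(2^J+1)$ vectors with coherence $(2^{J-1}+1)^{-1}$. Section~5 of that paper shows that its dual contains a regular simplex of $2^J$ vectors. After some changes of sign, the inner products within that simplex are all negative. The corresponding inner products of $\widehat\Psi_{\mathcal D}$ are then all positive. Equality thus holds in the second bound of~\eqref{eq.Welch} for every $K\leq2^J$, and so $\widehat\Psi_{\mathcal D}$ does not pass the bottleneck either.
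\end{example}

\begin{remark}
Theorem~\ref{thm.ETF} has a purely combinatorial form. For the matrix $W$ in its proof, $\Gamma:=2^JW$ is a symmetric Hadamard matrix with unit diagonal. Every submatrix of $\Gamma$ of size at most $K\times K$ has norm at most $(KN)^{1/4}N^{o(1)}$, whereas orthogonality alone gives $\sqrt N$. Conjugating $\Gamma$ by a diagonal matrix of signs, we may assume that its first row is all ones. Its negative entries then define a strongly regular graph with parameters $(N-1,\frac N2,\frac N4,\frac N4)$ on the remaining indices. For any sets $\calS$ and $\calT$ of at most $K$ vertices, the number of adjacent pairs in $\calS\times\calT$ differs from $\frac12\#(\calS)\#(\calT)$ by at most $K^{5/4}N^{1/4+o(1)}$. This improves on the expander mixing lemma whenever $K\leq N^{1-\varepsilon}$ for a fixed $\varepsilon>0$.
\end{remark}

\section{The restricted isometry constants of equiangular frames of large redundancy}

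The ETFs of the previous section have redundancy close to $2$, as do Paley ETFs. As stressed in~\cite{FickusL23,KummerleM26}, compressed sensing calls for larger redundancy. We obtain it by modifying the Steiner construction of~\cite{FickusMT12}. Each coordinate there is replaced with a copy of a large space that carries the bases of Definition~\ref{def.bases}. The row of the Hadamard matrix that is normally discarded is used to restore equiangularity.

Let $Q$ be a prime power. In the affine space $\bbF_Q^4$, every line has $Q$ points, any two points lie on a unique line, and every point lies on $L:=Q^3+Q^2+Q+1$ lines. Let $H$ be the least order of a Hadamard matrix that exceeds $L$. Since powers of $2$ are such orders, $H\leq2L\leq4Q^3$. Moreover, $2(p+1)$ is such an order for every odd prime $p$~\cite{Paley33}, and $[x-x^{0.525},x]$ contains a prime for all large $x$~\cite{BakerHP01}. Thus
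\begin{equation}
\label{eq.H}
H=L+O(Q^{8/5}).
\end{equation}

\begin{theorem}
\label{thm.redundant}
Let $Q$ be a prime power, and let $N_0\geq256Q^{14}$ be a power of $16$. There exists an equiangular sequence $\Phi$ of $N=Q^4HN_0$ unit vectors that spans a space $\bbR^D$ and satisfies
\begin{equation*}
\delta_K(\Phi)\leq e^{C\omega(N,Q)}\Bigl(\frac KN\Bigr)^{\frac14},\quad\forall\,K\in[N].
\end{equation*}
Moreover, as $Q\to\infty$, and uniformly in $N_0$,
\begin{equation*}
\frac ND=\bigl[1+O(Q^{-2/5})\bigr]Q,
\qquad
\coh(\Phi)=\bigl[1+O(Q^{-2/5})\bigr]\biggl[\frac{N-D}{D(N-1)}\biggr]^{\frac12}.
\end{equation*}
\end{theorem}

\begin{proof}
Let $M:=\sqrt{N_0}$ and $R:=Q^4H$, and so $R\leq4Q^7\leq M/4$. Fix bases $U_r$ for $\bbR^{N_0}$ that satisfy the conclusion of Theorem~\ref{thm.bases}, and index them by the pairs $r=(p,e)\in\bbF_Q^4\times[H]$. For each point $p$, adjoin $H-1-L$ formal lines that contain only $p$. Every point now lies on exactly $H-1$ lines. For each $p$, take a Hadamard matrix of order $H$ that has a row of ones, and label its other rows $h_{p,\ell}$ by the lines $\ell$ through $p$.

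Form the orthogonal direct sum of a copy of $\bbR^{N_0}$ for each line, and a copy of the range of $I+\Sigma$ for each point. Since $\Sigma$ is a symmetric involution with trace $M$, this space has dimension
\begin{equation}
\label{eq.D}
D=Q^4N_0\Bigl[\frac LQ+(H-1-L)+\frac{M+1}{2M}\Bigr].
\end{equation}
For each $r=(p,e)$ and each column $x$ of $U_r$, define a vector $\phi_{r,x}$ in it as follows. Its component at each line $\ell$ through $p$ is $h_{p,\ell}(e)x$, its component at $p$ is $\frac1{\sqrt2}(I+\Sigma)x$, and all of its other components are zero. The rows of each Hadamard matrix are orthogonal, and each $U_r$ is an orthonormal basis. It follows that $\sum_{r,x}\phi_{r,x}^{}\phi_{r,x}^\T$ acts as $QH$ on the summand of each true line, as $H$ on that of each formal line, and as $2H$ on that of each point. In particular, these vectors span the space.

Let $r=(p,e)$ and $r'=(p',e')$. If $p\neq p'$, then exactly one line contains both points, and so $\ip{\phi_{r,x}}{\phi_{r',x'}}=\pm\ip x{x'}$, with a sign that depends only on $r$ and $r'$. If $p=p'$, then the sum $\sum_{\ell\ni p}h_{p,\ell}(e)h_{p,\ell}(e')$ is $H-1$ when $e=e'$, and is $-1$ otherwise. Since $\frac12(I+\Sigma)^2=I+\Sigma$, we obtain
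\begin{equation*}
\ip{\phi_{r,x}}{\phi_{r',x'}}=\begin{cases}H\ip x{x'}+\ip x{\Sigma x'},&e=e',\\ \ip x{\Sigma x'},&e\neq e'.\end{cases}
\end{equation*}
Altogether, the Gram matrix of these vectors is $HI+E$. Here $E$ is an $R\times R$ array of blocks, whose $(r,r')$ block is $\pm U_r^\T U_{r'}^{}$ when $p\neq p'$, and is $U_r^\T\Sigma U_{r'}^{}$ when $p=p'$. By Lemma~\ref{lem.flat}, every entry of $E$ is $\pm1/M$, and its diagonal entries are positive. Normalizing the vectors thus yields an equiangular sequence $\Phi$ with
\begin{equation*}
\Phi^\T\Phi-I=\frac{ME-I}{HM+1},\qquad\coh(\Phi)=\frac1{HM+1}.
\end{equation*}

By Theorem~\ref{thm.bases}, any submatrix of size at most $K\times K$ of a block of $E$ has norm at most $\nu:=e^{C\omega(N_0,R)}(K/N_0)^{1/4}$. In particular $\nu\geq1/M$. By~\eqref{eq.block},
\begin{equation*}
\delta_K(\Phi)\leq R\nu+\tfrac1M\leq2R^{\frac54}e^{C\omega(N_0,R)}(K/N)^{\frac14}.
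\end{equation*}
This is of the stated form, since $\ln R\leq\omega(N_0,R)$, and since $R\leq Q^9$ gives $\omega(N_0,R)\leq3\omega(N,Q)$.

Finally, \eqref{eq.H} and~\eqref{eq.D} give $D=[1+O(Q^{-2/5})]Q^6N_0$. Meanwhile $N=[1+O(Q^{-1})]Q^7N_0$ and $(HM+1)^2=[1+O(Q^{-1})]Q^6N_0$. The two remaining claims follow.
\end{proof}

Letting $Q$ tend to infinity with $Q=N^{o(1)}$ in Theorem~\ref{thm.redundant} gives real equiangular sequences for which
\begin{equation*}
\frac DN\to0,\qquad\sqrt D\,\coh(\Phi)\to1,\qquad\delta_K(\Phi)\to0\ \text{ for some }K=D^{1-o(1)}.
\end{equation*}
Thus, at the level of exponents, asymptotically optimal coherence costs nothing in the order of the RIP. The redundancy can also be polynomial. For any $\varepsilon>0$, taking $Q$ to be a sufficiently small fixed power of $N$ gives $N\geq D^{1+\gamma}$ for some $\gamma=\gamma(\varepsilon)>0$, while $\delta_K(\Phi)\to0$ for $K=\lfloor D^{1-\varepsilon}\rfloor$.

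We do not know whether exact ETFs of unbounded redundancy can have the RIP of almost linear order. The block form used above cannot produce them. Indeed, suppose that $G=HI+E$ satisfies $G^2=cG$, where $E$ is a symmetric $R\times R$ array of orthogonal blocks with a nonscalar diagonal block $W$. That block of this equation reads $(H^2+R)I+2HW=cHI+cW$, which forces $c=2H$. The first open case of interest is that of the parameters of $\widehat\Psi_{\mathcal D}$, whose redundancy is about $3$.

Two other problems remain. One is to replace the right-hand side of~\eqref{eq.main} with $\sqrt{K/N}$ times a power of $\ln N$, which would match Gaussian matrices up to logarithmic factors. The other is to remove the randomness. Equiangularity and tightness hold for every choice in Definition~\ref{def.bases}, and randomness enters only through Lemma~\ref{lem.sampling}. An explicit rule for choosing Kerdock bases that meets the conclusion of that lemma would therefore give explicit real ETFs with the RIP of almost linear order.

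\appendix

\section{Proof of Lemma~\ref{lem.spreading}}

(a) Let $z$ be a unit vector. For each of the $L$ bases $X$, consider the space of traceless matrices that are diagonal in that basis. It is spanned by the matrices $xx^\T-\frac1MI$, where $x$ is a column of $X$. The Frobenius inner product of $xx^\T-\frac1MI$ and $yy^\T-\frac1MI$ is $\ip xy^2-\frac1M$, and so these $L$ spaces are mutually orthogonal. The projection of $zz^\T$ onto the space for $X$ has squared Frobenius norm
\begin{equation*}
\sum_x\bigl(\ip xz^2-\tfrac1M\bigr)^2=\norm{X^\T z}_4^4-\tfrac1M.
\end{equation*}
By Bessel's inequality, these $L$ numbers sum to at most $1$. Thus $\bbE\norm{X^\T z}_4^4\leq\frac1M+\frac1L$.

(b) Let $X$ and $Y$ have sizes $M$ and $M'$, and columns $(x_i)_i$ and $(y_j)_j$. Identify a unit vector in $\bbR^M\otimes\bbR^{M'}$ with an $M\times M'$ matrix $Z$ whose columns are $(z_l)_l$. Averaging first over $Y$ gives
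\begin{equation*}
\bbE\sum_{i,j}(x_i^\T Zy_j^{})^4\leq\frac\kappa{M'}\,\bbE\sum_i\norm{Z^\T x_i}^4=\frac\kappa{M'}\,\bbE\sum_i\Bigl(\sum_l\ip{x_i}{z_l}^2\Bigr)^2.
\end{equation*}
By Minkowski's inequality,
\begin{equation*}
\biggl[\bbE\sum_i\Bigl(\sum_l\ip{x_i}{z_l}^2\Bigr)^2\biggr]^{\frac12}
\leq\sum_l\bigl[\bbE\norm{X^\T z_l}_4^4\bigr]^{\frac12}
\leq\sqrt{\kappa/M}\sum_l\norm{z_l}^2=\sqrt{\kappa/M}.
\end{equation*}
Combining these gives the required bound $\kappa^2/(MM')$.

\end{document}
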